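\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoU}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}
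\newcommand{\Mgm}{\mM_{g,[m]}}
\newcommand{\kr}{\underline{kr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Oda's problem for special loci and components of Hurwitz stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collas and Philip proved that the $\ell$-monodromy fixed field of every $\Z/\ell\Z$-special locus of curves is that of $\PP^1\setminus\{0,1,\infty\}$. We give a short proof, which works for every finite $\ell$-group. Their construction and analysis of degenerating families is replaced by one observation: the components of Hurwitz stacks of $\ell$-groups are defined over this field, because the closure of each contains a cover glued from three-point covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
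\tableofcontents

\section{Introduction}

Fix a prime $\ell$ and integers $g,m\geq 0$ with $2g-2+m>0$. Let $\mM_{g,m}$ be the moduli stack over $\Q$ of smooth genus $g$ curves with $m$ ordered points, and let $U$ be a geometric fiber of its universal punctured curve. The \'etale fundamental group of $\mM_{g,m}$ maps to the absolute Galois group of $\Q$ and has an outer action on the pro-$\ell$ fundamental group of $U$:
\[
p\colon \pi_1(\mM_{g,m})\to G_\Q,\qquad \Phi^\ell_{g,m}\colon \pi_1(\mM_{g,m})\to \Out\pi_1^\ell(U).
\]
The $\ell$-monodromy fixed field $\Q^\ell_{g,m}$ is the subfield of $\Qb$ fixed by $p(\Ker\Phi^\ell_{g,m})$. Since $\mM_{0,3}=\Spec\Q$, the field $\Q^\ell_{0,3}$ is the Galois extension of $\Q$ cut out by Ihara's representation
\[
\varphi^\ell\colon G_\Q\to\Out\pi_1^\ell(\PP^1_{\Qb}\setminus\{0,1,\infty\}).
\]

\begin{quote}
\textbf{Oda's prediction.} \emph{One has $\Q^\ell_{g,m}=\Q^\ell_{0,3}$ whenever $2g-2+m>0$.}
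\end{quote}

The two inclusions were settled separately. That of $\Q^\ell_{0,3}$ in $\Q^\ell_{g,m}$ comes from the work of Nakamura, Takao, Ueno and Matsumoto \cite{NTU95,Nak96,Mat96,Tak12}. The opposite one is due to Ihara and Nakamura \cite{IN97}, who deform a maximally degenerate curve and compute the Galois action on the fundamental group of the generic fiber. Hoshi and Mochizuki \cite{HM11} gave another proof of the prediction by combinatorial anabelian geometry.

\subsection*{The case of curves with symmetries}
Inside the stack $\Mgm$ of curves with $m$ unordered points, the curves that admit a faithful action of a finite group $G$ form the special locus $\Mgm(G)$. For $G$ cyclic, it is a union of geometrically irreducible loci $\Mgm(G)_{\kr}$ defined over $\Q$ and indexed by Hurwitz data $\kr$, see \cite{CM15}. Collas and Philip \cite{CP23} attach to each of them a representation $\Phi^\ell_{g,[m]}(G)_{\kr}$ and a field $\Q^\ell_{g,[m]}(G)_{\kr}$. They ask whether, for $G=\Z/\ell^n\Z$, this field is independent of $g$, $m$, $n$ and $\kr$, and their main result, ibid.\ Theorem~5.3, is the case $n=1$ of the following statement.

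\begin{theoU}
Let $\ell$ be a prime, $G=\Z/\ell^n\Z$, and $2g-2+m>0$. For all Hurwitz data $\kr$ with $\Mgm(G)_{\kr}$ non-empty, the representation $\Phi^\ell_{g,[m]}(G)_{\kr}$ is compatible with $\Phi^\ell_{g,m}$, in that both are pulled back from the monodromy representation of $\Mgm$, and
\[
\Q^\ell_{g,[m]}(G)_{\kr}=\Q^\ell_{0,3}.
\]
\end{theoU}

This is Corollary~\ref{cor:cyclic}; Theorem~\ref{theo:main} treats an arbitrary finite $\ell$-group. As in \cite{CP23}, the lower bound is deduced from the published inclusion $\Q^\ell_{0,3}\subset\Q^\ell_{g,m}$, and the work lies in the upper bound. Collas and Philip obtain the latter by making the Ihara--Nakamura method equivariant. They glue explicit cyclic covers of the line according to $\kr$, deform the result by formal patching, and follow tangential Galois actions through Grothendieck--Murre theory. Proper loci and unmarked ramification points require separate arguments.

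The proof below has no tangential base points, patching, van Kampen theorem or case distinctions. These can be avoided because, by compactness, it is enough to treat one finite quotient of $\pi_1^\ell(U)$ at a time. For one quotient, the question is only whether $\Ker\varphi^\ell$ fixes a certain \emph{connected component} of a Hurwitz stack, and this can be tested on a single nodal cover. The geometric input is the standard compactification by admissible covers. The theorem of Ihara and Nakamura is not used; its pro-$\ell$ form is recovered as the case $G=1$. On the other hand, the argument does not describe the Galois action on an explicit family, as \cite{IN97,CP23} do.

Several ideas come from earlier work. The use of maximally degenerate curves in Oda's problem is that of \cite{IN97}, and the reading of monodromy fields as fields of definition of covers of moduli spaces goes back to Oda, see \cite{NTU95}. Detecting the field of definition of a Hurwitz component at the boundary is Fried's method for Harbater--Mumford components \cite{Fri95}, see also D\`ebes--Emsalem \cite{DE06}. Lemma~\ref{lem:tripod} is a form of the rationality of three-point $\ell$-covers and of their cusps found in Anderson--Ihara \cite{AI88}; we include a proof.

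\medskip
\emph{Plan of the paper.} Section~\ref{sec:fields} defines the monodromy fields and records the lower bound. Section~\ref{sec:hurwitz} shows that Hurwitz components of $\ell$-groups are defined over $\Q^\ell_{0,3}$. Section~\ref{sec:oda} deduces the theorem.

\medskip
\emph{Notations and conventions.} Stacks are Deligne--Mumford and of finite type over $\Q$. Base points are $\Qb$-points and are mostly omitted. For $\sigma\in G_\Q$, a \emph{$\sigma$-automorphism} of a $\Qb$-scheme is a scheme automorphism lying over $\Spec\sigma$. Subgroups of profinite groups are closed.

\section{Monodromy fields of special loci}\label{sec:fields}

We attach a field to any family of hyperbolic curves, so that all the comparisons we need become instances of base change.

\subsection{Monodromy of a family}
Let $\mS$ be a connected pointed stack with a morphism to $\Mgm$, that is, with a smooth proper genus $g$ curve $\mX\to\mS$ and a divisor $\mD\subset\mX$ finite \'etale of degree $m$ over $\mS$. Let $U$ be the fiber of $\mU=\mX\setminus\mD$ at the base point. The homotopy exact sequence (see \cite[XIII, \S4]{SGA1} and \cite{Oda97})
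\begin{equation}\label{eq:hes}
1\to\pi_1(U)\to\pi_1(\mU)\to\pi_1(\mS)\to 1
\end{equation}
defines by conjugation a representation $\Phi^\ell_\mS\colon\pi_1(\mS)\to\Out\pi_1^\ell(U)$. We write $p_\mS\colon\pi_1(\mS)\to G_\Q$ for the structure map and $\Q^\ell_\mS$ for the fixed field of $p_\mS(\Ker\Phi^\ell_\mS)$. Changing the base point replaces $\Q^\ell_\mS$ by a conjugate, which does not affect its comparison with the Galois extension $\Q^\ell_{0,3}$ of $\Q$.

If $f\colon\mS'\to\mS$ is a morphism of connected pointed stacks, the sequence \eqref{eq:hes} of the pulled-back family maps to that of $\mS$ by the identity on $\pi_1(U)$. Therefore
\begin{equation}\label{eq:funct}
\Phi^\ell_{\mS'}=\Phi^\ell_\mS\circ f_*,\qquad p_{\mS'}=p_\mS\circ f_*,\qquad\text{and so}\qquad \Q^\ell_\mS\subset\Q^\ell_{\mS'}.
\end{equation}

For a finite group $G$, let $\Mgm[G]$ be the stack of curves $(X,D)$ in $\Mgm$ equipped with a faithful $G$-action that preserves $D$. When $G$ is cyclic, the Hurwitz data $\kr$ record the local monodromy of $X\to X/G$ at the branch points and at the marked points, up to $\Aut G$. They are locally constant, so each value defines a union $\Mgm[G]_{\kr}$ of connected components of $\Mgm[G]$, see \cite[\S3]{CM15}. The locus $\Mgm(G)_{\kr}$ is its image in $\Mgm$. The representation $\Phi^\ell_{g,[m]}(G)_{\kr}$ and the field $\Q^\ell_{g,[m]}(G)_{\kr}$ of \cite{CP23} are $\Phi^\ell_\mS$ and $\Q^\ell_\mS$ for $\mS=\Mgm(G)_{\kr}$.

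\subsection{The classical lower bound}
Write $\Phi^\ell_{g,[m]}$ and $\Q^\ell_{g,[m]}$ for the representation and the field of $\Mgm$. The next lemma is known, compare \cite[\S2.2]{CP23}.

\begin{lem}\label{lem:order}
The fields $\Q^\ell_{g,[m]}$ and $\Q^\ell_{g,m}$ coincide.
\end{lem}

\begin{proof}
Let $U=X\setminus D$ be the base fiber. The group $\pi_1(\mM_{g,m})$ is the kernel of the action of $\pi_1(\Mgm)$ on $D$, so it suffices to show that $\Ker\Phi^\ell_{g,[m]}$ acts trivially on $D$. An element $\tau$ sends the conjugacy class of the inertia group $I_x\subset\pi_1^\ell(U)$ of $x\in D$ to that of $I_{\tau x}$. It remains to see that $I_x$ and $I_{x'}$ are not conjugate when $x\neq x'$. In the free pro-$\ell$ quotient $\pi_1^\ell(U\cup\{x\})$ the group $I_x$ dies, while a generator of $I_{x'}$ survives: it becomes a basis element if $m\geq 3$, and a product of $g\geq 1$ commutators in $2g$ distinct basis elements if $m=2$.
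\end{proof}

The following is the only result on Oda's prediction that we quote. It is assumed in \cite{CP23} as well, and it plays no part in our proof of the upper bound.

\begin{theo}[{\cite[Theorem~A]{Nak96}, \cite[Theorem~4.3]{Mat96}, \cite[Theorem~3.6]{Tak12}}]\label{theo:lower}
If $2g-2+m>0$, then $\Q^\ell_{0,3}\subset\Q^\ell_{g,m}$.
\end{theo}

\section{Galois action on maximally degenerate covers}\label{sec:hurwitz}

After recalling the stack of admissible covers, we show that $\Ker\varphi^\ell$ fixes every $\ell$-group cover of a maximally degenerate curve, and hence every component of this stack.

\subsection{Admissible covers}
Let $H$ be a finite group and $2g'-2+m'>0$. Let $(Y,y_1,\dots,y_{m'})$ be a stable pointed curve of genus $g'$ over a $\Q$-scheme. An \emph{admissible $H$-cover} of it is a finite morphism $Z\to Y$ from a nodal curve, possibly with disconnected fibers, together with an action of $H$ on $Z$ over $Y$, such that:
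\begin{enumerate}
\item away from the nodes and the marked points of $Y$, it is an $H$-torsor;
\item\label{it:mark} above a marked point, it has the \'etale local form $u\mapsto u^e$;
\item above a node, it has the \'etale local form $(u,v)\mapsto(u^e,v^e)$ from $\{uv=c\}$ to $\{u'v'=c^e\}$, and the stabilizer acts on the two branches by inverse characters.
\end{enumerate}
The marked points need not be branch points. Let $\overline{\mH}_{g',m'}(H)$ be the stack of these covers, and $\mH_{g',m'}(H)$ the open substack where $Y$ is smooth.

\begin{theo}[{\cite[Theorem~3.0.2, Corollary~3.0.5, Theorem~4.3.2]{ACV03}}]\label{theo:acv}
The stack $\overline{\mH}_{g',m'}(H)$ is a smooth Deligne--Mumford stack over $\Q$, and its morphism to the stack $\overline{\mM}_{g',m'}$ of stable pointed curves is proper and flat.
\end{theo}

A stable pointed curve over $\Qb$ is \emph{maximally degenerate} if it is obtained from copies of $\PP^1$ by gluing in pairs some of their points $0,1,\infty$ and marking the others. Such curves exist in every type $(g',m')$: a chain of $2g'-2+m'$ lines has $2g'+m'$ of these points left free, and one glues $2g'$ of them in pairs.

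\subsection{Three-point covers and their gluing}
From now on, $H$ is a finite $\ell$-group.

\begin{lem}\label{lem:tripod}
Let $W$ be a smooth projective curve over $\Qb$, possibly disconnected, with an $H$-action and a finite $H$-invariant map $W\to\PP^1_{\Qb}$ that is an $H$-torsor outside $\{0,1,\infty\}$. For $\sigma\in\Ker\varphi^\ell$, the standard $\sigma$-automorphism of $\PP^1_{\Qb}$ lifts to a $\sigma$-automorphism of $W$ that commutes with $H$ and fixes every point above $0$, $1$ and $\infty$.
\end{lem}

\begin{proof}
Let $M$ be the maximal pro-$\ell$ extension of $\Qb(t)$ unramified outside $\{0,1,\infty\}$. The group $F=\Gal(M/\Qb(t))$ is free pro-$\ell$ of rank $2$, and $\varphi^\ell$ is the outer action given by
\[
1\to F\to\Gal(M/\Q(t))\to G_\Q\to 1.
\]
Thus $\sigma$ has a lift $\tilde\sigma\in\Gal(M/\Q(t))$ that centralizes $F$.

Let $w$ be a place of $M$ above $0$, $1$ or $\infty$. Its stabilizer $I$ in $F$ is an inertia group, generated by a member $x$ of a basis of $F$. We claim that $I$ is its own normalizer in $F$. Indeed, if $\delta$ normalizes $I$, then it commutes with $x$, because $I$ injects into $F^{\mathrm{ab}}$. The subgroup generated by $x$ and $\delta$ is then abelian, and it is free pro-$\ell$ like every subgroup of $F$ \cite[I, \S4.2]{Ser97}. So it is isomorphic to $\Z_\ell$, and it is generated by $x$ since $x$ is not an $\ell$-th power. This proves the claim.

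Since $0$, $1$ and $\infty$ are rational, $\tilde\sigma w=\delta w$ for some $\delta\in F$. Comparing stabilizers gives $\delta I\delta^{-1}=\tilde\sigma I\tilde\sigma^{-1}=I$. Hence $\delta\in I$ and $\tilde\sigma w=w$.

Now let $W_0$ be a connected component of $W$, with stabilizer $H_0\subset H$. Its function field is a Galois subextension of $M/\Qb(t)$ with group $H_0$. As $\tilde\sigma$ centralizes $F$, it preserves this field and induces a $\sigma$-automorphism $\theta$ of $W_0$ that commutes with $H_0$. By the above, $\theta$ fixes the points over $0$, $1$ and $\infty$. Extend it to $W$ by $h\theta h^{-1}$ on the component $hW_0$, for $h\in H$.
\end{proof}

\begin{prop}\label{prop:degenerate}
Let $z_0=(Z\to Y)$ be a $\Qb$-point of $\overline{\mH}_{g',m'}(H)$ with $Y$ maximally degenerate. Then $z_0$ is isomorphic to its conjugate ${}^\sigma z_0$ for every $\sigma\in\Ker\varphi^\ell$.
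\end{prop}

\begin{proof}
The standard $\sigma$-automorphisms of the lines that make up $Y$ fix $0$, $1$ and $\infty$. They therefore define a $\sigma$-automorphism of $Y$ that fixes the marked points. The normalization $\widetilde Z$ of $Z$ is a disjoint union of covers of these lines as in Lemma~\ref{lem:tripod}. We thus get an $H$-equivariant $\sigma$-automorphism of $\widetilde Z$, lying over that of $Y$, which fixes every point above a node of $Y$. Since $Z$ is obtained from $\widetilde Z$ by identifying such points in pairs, this automorphism descends to $Z$. The two compatible $\sigma$-automorphisms of $Z$ and $Y$ amount to an isomorphism $z_0\simeq{}^\sigma z_0$.
\end{proof}

\subsection{Fields of definition of components}

\begin{theo}\label{theo:components}
Let $H$ be a finite $\ell$-group and $\mT$ a connected component of the $\Q$-stack $\mH_{g',m'}(H)$. For any base point, the image of $p_\mT\colon\pi_1(\mT)\to G_\Q$ contains $\Ker\varphi^\ell$.
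\end{theo}

\begin{proof}
Let $K$ be the algebraic closure of $\Q$ in the ring of regular functions on $\mT$. The stack $\mT$ is geometrically connected over the number field $K$, so the image of $p_\mT$ is $\Gal(\Qb/K)$, where $K$ is embedded in $\Qb$ by the base point. As $\Q^\ell_{0,3}$ is Galois over $\Q$, it suffices to find one embedding of $K$ in $\Q^\ell_{0,3}$.

We apply Theorem~\ref{theo:acv} to the closure $\overline\mT$ of $\mT$ in $\overline{\mH}_{g',m'}(H)$. By smoothness, $\overline\mT$ is a connected component of this stack and is normal, so the elements of $K$ extend to regular functions on $\overline\mT$. By flatness and properness, the image of $\overline\mT$ in $\overline{\mM}_{g',m'}$ is open and closed, hence is the whole of this connected stack \cite{DM69,Knu83}. Thus $\overline\mT$ has a $\Qb$-point $z_0$ above a maximally degenerate curve. Evaluation at $z_0$ is an embedding $j\colon K\to\Qb$, and Proposition~\ref{prop:degenerate} gives $\sigma\circ j=j$ for all $\sigma\in\Ker\varphi^\ell$. So $j(K)\subset\Q^\ell_{0,3}$.
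\end{proof}

\section{Oda's problem for special loci of $\ell$-groups}\label{sec:oda}

We apply Theorem~\ref{theo:components} to the characteristic $\ell$-covers of a curve with $G$-action, viewed as covers of its quotient by $G$. This gives the upper bound, from which the main result follows.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $G$ be a finite $\ell$-group and $\mS$ a connected component of $\Mgm[G]$. Then $\Q^\ell_\mS\subset\Q^\ell_{0,3}$.
\end{prop}

\begin{proof}
Let the $G$-curve $(X,D)$ be the base point of $\mS$, and put $U=X\setminus D$ and $\Delta=\pi_1^\ell(U)$. Fix $\sigma\in\Ker\varphi^\ell$. We must lift $\sigma$ to $\Ker\Phi^\ell_\mS$. For an open characteristic subgroup $N$ of $\Delta$, set
\[
E_N=\{\tau\in\pi_1(\mS)\mid p_\mS(\tau)=\sigma\text{ and }\Phi^\ell_\mS(\tau)\text{ is trivial in }\Out(\Delta/N)\}.
\]
We show that $E_N$ is non-empty, and then let $N$ shrink.

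\medskip
\emph{Step 1: a Hurwitz component over $\mS$.} Put $A=\Delta/N$, and let $Z\to X$ be the smooth completion of the connected $A$-cover of $U$ defined by $q\colon\pi_1(U)\to\Delta\to A$. As $\Ker q$ is characteristic, every element of $G$ lifts to an automorphism of $Z$. All these lifts form an extension
\[
1\to A\to H\to G\to 1,
\]
so $H$ is an $\ell$-group. Let $g'$ be the genus of $Y=Z/H=X/G$. Choose $m'\geq 3$ distinct points $y_1,\dots,y_{m'}$ of $Y$ that include the branch points of $Z\to Y$ and the image of $D$. Since $D$ is $G$-stable, it is the preimage of $\{y_i\mid i\in J\}$ for some set of indices $J$. The cover $Z\to Y$ is a point $z$ of $\mH_{g',m'}(H)$. Let $\mT$ be its connected component, pointed by $z$.

Let $\mZ\to\mY$ be the universal cover over $\mT$, and put $\mX=\mZ/A$. In characteristic $0$ this quotient commutes with base change, and it is a smooth proper curve over $\mT$ with an action of $G$ that is faithful on each fiber. By \ref{it:mark}, above the $i$-th section of $\mY$ the maps $\mZ\to\mX\to\mY$ have the local form
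\[
u\longmapsto v=u^{a_i}\longmapsto v^{b_i}.
\]
The indices $a_i$ and $b_i$ are the same at all points of an $H$-orbit and are locally constant on $\mT$, hence constant. Let $\mD\subset\mX$ be the reduced preimage of the sections indexed by $J$. It is $G$-stable and locally given by $v=0$, so it is finite \'etale over $\mT$. The fiber of $(\mX,\mD)$ at $z$ is the $G$-curve $(X,D)$. As $\mT$ is connected, this family defines a pointed morphism
\[
f\colon\mT\to\mS.
\]
For $i\notin J$ we have $a_i=1$, since this holds at $z$. Thus $\mZ\to\mX$ is an $A$-torsor over $\mU=\mX\setminus\mD$.

\medskip
\emph{Step 2: the set $E_N$ is non-empty.} This torsor gives a homomorphism $\rho\colon\pi_1(\mU)\to A$ that extends $q$. Consequently
\[
q(\gamma x\gamma^{-1})=\rho(\gamma)\,q(x)\,\rho(\gamma)^{-1}\qquad\text{for }\gamma\in\pi_1(\mU),\ x\in\pi_1(U),
\]
which says that the whole group $\pi_1(\mT)$ has trivial image in $\Out A$. By Theorem~\ref{theo:components}, $\sigma$ lifts to some $\tau'\in\pi_1(\mT)$. By \eqref{eq:funct}, $f_*\tau'$ belongs to $E_N$.

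\medskip
\emph{Step 3: passage to the limit.} The sets $E_N$ are closed in the compact group $\pi_1(\mS)$, and $E_{N\cap N'}\subset E_N\cap E_{N'}$. Hence they have a common element $\tau$. Let $\alpha\in\Aut\Delta$ represent $\Phi^\ell_\mS(\tau)$. For each $N$, the elements $\delta\in\Delta$ such that $\alpha$ agrees modulo $N$ with conjugation by $\delta$ form a non-empty closed set. By compactness again, one $\delta$ works for all $N$. Since $\Delta$ is finitely generated, its open characteristic subgroups have trivial intersection, so $\alpha$ is conjugation by $\delta$. Thus $\tau\in\Ker\Phi^\ell_\mS$ and $p_\mS(\tau)=\sigma$.
\end{proof}

\subsection{Conclusion}

\begin{theo}\label{theo:main}
Let $2g-2+m>0$, let $G$ be a finite $\ell$-group, and let $\mS$ be a connected component of $\Mgm[G]$. Let $\mS\to\mL\to\Mgm$ be a factorization of the forgetful morphism through a connected stack $\mL$. Then $\Phi^\ell_\mL$ is the composite of $\pi_1(\mL)\to\pi_1(\Mgm)$ with $\Phi^\ell_{g,[m]}$, and $\Q^\ell_\mL=\Q^\ell_{0,3}$.
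\end{theo}

\begin{proof}
The first assertion is \eqref{eq:funct}. Theorem~\ref{theo:lower}, Lemma~\ref{lem:order}, \eqref{eq:funct} and Proposition~\ref{prop:upper} give in turn
\[
\Q^\ell_{0,3}\subset\Q^\ell_{g,m}=\Q^\ell_{g,[m]}\subset\Q^\ell_\mL\subset\Q^\ell_\mS\subset\Q^\ell_{0,3}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cyclic}
Let $G=\Z/\ell^n\Z$ and $2g-2+m>0$, and assume that $\Mgm(G)_{\kr}$ is non-empty. Then $\Phi^\ell_{g,[m]}(G)_{\kr}$ and $\Phi^\ell_{g,m}$ are both pulled back from $\Phi^\ell_{g,[m]}$, and $\Q^\ell_{g,[m]}(G)_{\kr}=\Q^\ell_{0,3}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theo:main} to a connected component $\mS$ of $\Mgm[G]_{\kr}$ and to $\mL=\Mgm(G)_{\kr}$. The assertion on $\Phi^\ell_{g,m}$ is \eqref{eq:funct} for $\mM_{g,m}\to\Mgm$.
\end{proof}

Taking $\mL=\Mgm[G]_{\kr}/\Aut G$ instead shows that the field denoted $\Q^\ell_{g,[m]}(G)^\nu_{\kr}$ in \cite{CP23} also equals $\Q^\ell_{0,3}$. Finally, the trivial group gives back the classical statement.

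\begin{cor}
Oda's prediction holds: $\Q^\ell_{g,m}=\Q^\ell_{0,3}$ whenever $2g-2+m>0$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:upper} for $G=1$ and Lemma~\ref{lem:order} give the inclusion $\Q^\ell_{g,m}\subset\Q^\ell_{0,3}$ of \cite{IN97}. The other one is Theorem~\ref{theo:lower}.
\end{proof}

\end{document}
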